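\documentclass[11pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\scal}{Scal}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ad}{ad}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Id}{\mathrm{I}}
\newcommand{\R}{\mathrm{R}}
\newcommand{\re}{\mathbb{R}}
\newcommand{\cone}{\mathcal{C}}
\newcommand{\ps}[2]{\left\langle #1,#2 \right\rangle}

\title{A short proof of the maximality of \\ half-PIC in dimension 4}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  T. Richard and H. Seshadri proved that, in dimension 4, every Ricci
  flow invariant curvature condition strictly stronger than
  nonnegative scalar curvature implies one of the two halves of
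  nonnegative isotropic curvature. We deduce this from one identity
  between diagonal $3\times3$ matrices, tested against two supporting
  hyperplanes.

  The argument handles each orientation separately, and so gives a
  sharper statement.
\end{abstract}

\section{Introduction}

Let $\R$ be an algebraic curvature operator on oriented Euclidean
space $\re^4$, and write $R_{ijkl}=\ps{\R(e_i\wedge e_j)}{e_k\wedge e_l}$.
Following Micallef and Moore \cite{mm}, $\R$ has \emph{nonnegative
isotropic curvature} if
\begin{equation}\label{eq:iso}
  R_{1313}+R_{1414}+R_{2323}+R_{2424}-2R_{1234}\geq 0
\end{equation}
in every orthonormal basis $(e_1,e_2,e_3,e_4)$. These operators form a
cone $NNIC$. Imposing \eqref{eq:iso} only in positively oriented
bases, or only in negatively oriented ones, defines the closed
\emph{half-PIC cones} $NNIC_+$ and $NNIC_-$. Thus
\[NNIC=NNIC_+\cap NNIC_-.\]

All three cones are preserved by the Ricci flow (see \cite{ham97} and
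\cite{rs}), as is the half-space $\cone_{\scal}$ of operators with
nonnegative scalar curvature. Richard and Seshadri showed that every
other invariant cone inside $\cone_{\scal}$ lies in a half-PIC cone.
The terminology is explained in Section \ref{sec:prelim}.

\begin{thm}[\cite{rs}]\label{thm:main}
  If $\cone\subsetneq\cone_{\scal}$ is an oriented Ricci flow
  invariant curvature cone in dimension 4, then $\cone\subset NNIC_+$
  or $\cone\subset NNIC_-$. If $\cone$ is unoriented, then
  $\cone\subset NNIC$.
\end{thm}

The proof in \cite{rs} starts from a cone contained in neither
$NNIC_+$ nor $NNIC_-$. Two successive averagings place
$\mathbb{CP}^2$, with either orientation, in its interior. The rest is
imported from the earlier paper \cite{nc}, which treats all dimensions
$n\geq4$. An integration of Hamilton's ODE near an Einstein symmetric
space produces nonzero Weyl operators in the cone. A result on convex
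cones in irreducible representations then produces all of them.
Finally, Proposition 3.6 of \cite{nc} identifies the cone with
$\cone_{\scal}$. That proposition rests on identities of B\"ohm and
Wilking \cite{bw} and on an indirect construction of a special Weyl
operator. See \cite{ric} for a survey of the subject.

We give a proof which uses no result of \cite{rs} or \cite{nc}, solves
no differential equation, and does not need the decomposition of
curvature operators into irreducible components. It goes through the
following statement, which involves only one orientation.

\begin{thm}\label{thm:half}
  Let $\cone\subset\cone_{\scal}$ be an oriented Ricci flow invariant
  curvature cone in dimension 4. Either $\cone\subset NNIC_+$, or
  $\cone$ contains every curvature operator $\R$ such that
  $\ps{\R\eta}{\eta}=0$ for all anti-self-dual $2$-forms $\eta$.
\end{thm}

In the second case $\cone$ contains all self-dual Weyl operators and
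all traceless Ricci operators. In \cite{rs} the latter are obtained
only when both half-PIC conditions fail. Theorem \ref{thm:main}
follows by applying Theorem \ref{thm:half} to the two orientations.

Both theorems are proved in Section \ref{sec:proof}. The idea is to
ask whether a single operator $W$, the Weyl part of $\mathbb{CP}^2$,
belongs to $\cone$. If it does not, one supporting hyperplane of
$\cone$ already gives \eqref{eq:iso}. If it does, a second supporting
hyperplane gives the other alternative. The same identity (Lemma
\ref{lem:Q}) is used in both cases.

Several ideas come from earlier work. Block matrices and supporting
hyperplanes are Hamilton's tools \cite{ham86}. Averaging towards
$\mathbb{CP}^2$ comes from \cite{rs}, and our inequality
\eqref{eq:first} is an infinitesimal substitute for the ODE argument
of \cite{nc}. Also from \cite{nc} are the use of
$\mathbb{S}^2\times\mathbb{H}^2$ and the device of translating a
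boundary point far along a Weyl direction. What we add is that the one
self-dual direction $W$ serves both purposes, which reduces the whole
argument to Lemma \ref{lem:Q}.

\section{Preliminary remarks on curvature cones}
\label{sec:prelim}

\subsection{Curvature operators in block form}

Write $\Lambda^2\re^4=\Lambda_+\oplus\Lambda_-$ for the splitting into
self-dual and anti-self-dual forms. We use three classical facts,
whose verification is recalled in the appendix.

\begin{enumerate}
\item The algebraic curvature operators are the symmetric
  endomorphisms
  \[\R=\begin{pmatrix}A_+&B\\B^T&A_-\end{pmatrix}
    \quad\text{of $\Lambda_+\oplus\Lambda_-$ with}\quad
    \tr A_+=\tr A_-.\]
  They form a vector space $S^2_B\Lambda^2\re^4$, in which
  $\cone_{\scal}=\{\tr A_+\geq0\}$.
\item The image of $SO(4)$ acting on $\Lambda^2\re^4$ is
  $SO(\Lambda_+)\times SO(\Lambda_-)$. A pair $(g,h)$ acts on
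  curvature operators by
  $(A_+,B,A_-)\mapsto(gA_+g^{-1},\,gBh^{-1},\,hA_-h^{-1})$.
\item An operator $\R$ lies in $NNIC_+$ exactly when
  \begin{equation}\label{eq:half}
    \ps{A_+\omega}{\omega}\leq\tr A_+
    \qquad\text{for every unit }\omega\in\Lambda_+.
  \end{equation}
\end{enumerate}

\subsection{Invariant cones and their supporting hyperplanes}

The reaction term in the evolution of the curvature under Ricci flow
is $Q(\R)=\R^2+\R^\#$, where
$\ps{\R^\#\xi}{\xi}=-\frac12\tr(\ad_\xi\R\ad_\xi\R)$ for
$\xi\in\Lambda^2\re^4\simeq\mathfrak{so}(4)$. In suitably oriented
orthonormal bases of $\Lambda_\pm$, Hamilton's formula
\cite[Section 6]{ham86} reads
\begin{equation}\label{eq:sharp}
  \R^\#=2\begin{pmatrix}A_+^\#&B^\#\\(B^\#)^T&A_-^\#\end{pmatrix},
\end{equation}
where $M^\#$ is the cofactor matrix of a $3\times3$ matrix $M$. In
particular $\diag(x,y,z)^\#=\diag(yz,zx,xy)$.

The following definitions are those of \cite{rs}.

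\begin{dfn}
  A closed convex cone $\cone\subset S^2_B\Lambda^2\re^4$ having the
  identity $\Id$ as an interior point is an \emph{oriented curvature
  cone} if it is $SO(4)$-invariant, and an \emph{unoriented} one if it
  is $O(4)$-invariant. It is \emph{Ricci flow invariant} if, at each
  $\R\in\partial\cone$, the vector $Q(\R)$ lies in the tangent cone
  $T_\R\cone=\overline{\bigcup_{t>0}t(\cone-\R)}$.
\end{dfn}

Ricci flow invariance will be used only through the next lemma.

\begin{lem}\label{lem:support}
  Let $\cone$ be an oriented Ricci flow invariant curvature cone and
  let $X\notin\cone$ be a curvature operator. There are a number $a>0$
  and a linear form $\ell$, nonnegative on $\cone$, such that
  \[a\Id+X\in\cone,\qquad\ell(\Id)=1,\qquad\ell(X)=-a.\]
  Moreover $\ell(Q(\R))\geq0$ for every $\R\in\cone$ with $\ell(\R)=0$.
\end{lem}

\begin{proof}
  Since $\Id$ is interior, $t\Id+X\in\cone$ for large $t$. The least
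  such $t\geq0$ is a positive number $a$, and
  $a\Id+X\in\partial\cone$. A supporting hyperplane at this point is
  the kernel of a linear form $\ell\neq0$ which is nonnegative on
  $\cone$. This form is positive on the interior of $\cone$, so we may
  normalize $\ell(\Id)=1$. For the same reason, any $\R\in\cone$ with
  $\ell(\R)=0$ is a boundary point, and then
  $Q(\R)\in T_\R\cone\subset\{\ell\geq0\}$.
\end{proof}

\subsection{Two test operators}

For unit vectors $\omega\in\Lambda_+$ and $\eta\in\Lambda_-$, define
two curvature operators:
\begin{itemize}
\item $W_\omega$ sends $\xi\in\Lambda_+$ to
  $3\ps{\xi}{\omega}\omega-\xi$, and vanishes on $\Lambda_-$.
\item $E_{\omega,\eta}$ exchanges $\omega$ and $\eta$, and vanishes on
  $\{\omega,\eta\}^\perp$.
\end{itemize}
The $W_\omega$ form a single $SO(4)$-orbit, and so do the
$E_{\omega,\eta}$. Geometrically, $\Id+W_\omega$ is the curvature
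operator of a Fubini--Study metric on $\mathbb{CP}^2$, and
$E_{\omega,\eta}$ is that of $\mathbb{S}^2\times\mathbb{H}^2$. We will
not need this interpretation.

\begin{lem}\label{lem:Q}
  Let $W=W_\omega$ and $E=E_{\omega,\eta}$. For all $a,s,z\in\re$,
  \[Q(a\Id+sW+zE)=3a^2\,\Id+3s^2\,W+2(a+s)z\,E+z^2E^2.\]
\end{lem}

\begin{proof}
  In bases of $\Lambda_+$ and $\Lambda_-$ starting with $\omega$ and
  $\eta$, the blocks of $a\Id+sW+zE$ are
  \[A_+=\diag(a+2s,\,a-s,\,a-s),\qquad B=\diag(z,0,0),\qquad
    A_-=a\,\id.\]
  By \eqref{eq:sharp}, the blocks of its image under $Q$ are
  \begin{align*}
    A_+^2+2A_+^\#+BB^T&=3a^2\,\id+3s^2\diag(2,-1,-1)+\diag(z^2,0,0),\\
    A_+B+BA_-+2B^\#&=\diag(2(a+s)z,0,0),\\
    A_-^2+2A_-^\#+B^TB&=3a^2\,\id+\diag(z^2,0,0).\qedhere
  \end{align*}
\end{proof}

\section{Maximality of the half-PIC cones}
\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:half}]
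  By $SO(4)$-invariance, $\cone$ contains either none of the operators
  $W_\omega$ or all of them.

  \medskip\noindent\emph{Case 1: $\cone$ contains no $W_\omega$.}
  Fix a unit $\omega\in\Lambda_+$ and apply Lemma \ref{lem:support} to
  $X=W=W_\omega$. Lemma \ref{lem:Q} gives
  \begin{equation}\label{eq:first}
    0\leq\ell\bigl(Q(a\Id+W)\bigr)=3a^2-3a,
  \end{equation}
  so $a\geq1$.

  Let $\R\in\cone$, and let $\bar\R\in\cone$ be its average over the
  compact group of pairs $(g,h)$ with $g\omega=\omega$. Being fixed by
  this group, $\bar\R$ has $\bar B=0$ and is scalar on each of
  $\re\omega$, $\omega^\perp\cap\Lambda_+$ and $\Lambda_-$. Its
  diagonal blocks have equal traces, so $\bar\R=b\Id+sW$ for some
  $b,s\in\re$. The group preserves $\tr A_+$ and
  $\ps{A_+\omega}{\omega}$, so
  \[\tr A_+=3b,\qquad\ps{A_+\omega}{\omega}=b+2s.\]
  Now $b\geq0$ because $\cone\subset\cone_{\scal}$, and
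  $b-as=\ell(\bar\R)\geq0$. Hence $s\leq b/a\leq b$, which is the
  inequality \eqref{eq:half}. As $\omega$ and $\R$ were arbitrary,
  $\cone\subset NNIC_+$.

  \medskip\noindent\emph{Case 2: $\cone$ contains every $W_\omega$.}
  A traceless symmetric endomorphism of $\Lambda_+$, with eigenvalues
  $\lambda_1\leq\lambda_2\leq\lambda_3$ and orthonormal eigenvectors
  $\omega_i$, equals $\frac13\sum_i(\lambda_i-\lambda_1)W_{\omega_i}$.
  So $\cone$ contains all these endomorphisms, extended by zero on
  $\Lambda_-$.

  Suppose that some $E=E_{\omega,\eta}$ is not in $\cone$. Apply Lemma
  \ref{lem:support} to $X=E$, and put $W=W_\omega$. Since
  $\pm W\in\cone$, we have $\ell(W)=0$. Thus for every $s$ the operator
  $a\Id+sW+E$ lies in $\cone$ and in the kernel of $\ell$, and Lemma
  \ref{lem:Q} gives
  \[0\leq\ell\bigl(Q(a\Id+sW+E)\bigr)=3a^2-2a(a+s)+\ell(E^2).\]
  As $a>0$, this is false for large $s$.

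  Therefore $\cone$ contains every $E_{\omega,\eta}$, and also its
  opposite $E_{-\omega,\eta}$. These operators span those with
  $A_+=A_-=0$. Adding the traceless endomorphisms of $\Lambda_+$, we
  obtain every curvature operator with $A_-=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
  Reversing the orientation of $\re^4$ exchanges $\Lambda_+$ with
  $\Lambda_-$ and $NNIC_+$ with $NNIC_-$, and changes neither $SO(4)$
  nor $Q$. So if $\cone$ lies in neither half-PIC cone, Theorem
  \ref{thm:half} shows that it contains every curvature operator with
  $A_-=0$ and every one with $A_+=0$. Each traceless curvature
  operator is a sum of two such operators. Since $\Id\in\cone$, we get
  $\cone=\cone_{\scal}$, contrary to the hypothesis.

  If $\cone$ is unoriented, it is preserved by a reflection of
  $\re^4$, which exchanges $NNIC_+$ and $NNIC_-$. Being contained in
  one of them, $\cone$ is contained in their intersection $NNIC$.
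\end{proof}

\begin{rem}
  The two alternatives of Theorem \ref{thm:half} exclude each other,
  because $W_\omega$ violates \eqref{eq:half}. In the second one,
  whether $\R$ belongs to $\cone$ depends only on its block $A_-$. The
  cones $NNIC_-$ and $\cone_{\scal}$ are of this kind.
\end{rem}

\appendix

\section{Classical computations in $\Lambda^2\re^4$}

We check the facts quoted in Section \ref{sec:prelim}, mainly to fix
the constants. Given a positively oriented orthonormal basis of
$\re^4$, write $e_{ij}=e_i\wedge e_j$. The forms
\[\omega_1=\frac{e_{12}+e_{34}}{\sqrt2},\qquad
  \omega_2=\frac{e_{13}+e_{42}}{\sqrt2},\qquad
  \omega_3=\frac{e_{14}+e_{23}}{\sqrt2}\]
are an orthonormal basis of $\Lambda_+$. Replacing $e_4$ by $-e_4$
gives one of $\Lambda_-$. Identify $x\wedge y$ with the skew map
$u\mapsto\ps{x}{u}y-\ps{y}{u}x$. Then $\Lambda_+$ and $\Lambda_-$
commute, and in these bases the bracket of each is $\sqrt2$ times the
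cross product. So the image of the connected group $SO(4)$ is
$SO(\Lambda_+)\times SO(\Lambda_-)$.

For a symmetric endomorphism of $\Lambda^2\re^4$, the Bianchi identity
reduces to the equation $R_{1234}+R_{1342}+R_{1423}=0$, whose left
side is $\frac12(\tr A_+-\tr A_-)$. When it holds, the left side of
\eqref{eq:iso} equals
\[2\ps{A_+\omega_2}{\omega_2}+2\ps{A_+\omega_3}{\omega_3}
  =2\bigl(\tr A_+-\ps{A_+\omega_1}{\omega_1}\bigr).\]
As the oriented basis varies, $\omega_1$ runs over the unit sphere of
$\Lambda_+$. This gives \eqref{eq:half}.

Finally, let $\hat u$ be the matrix of the cross product with
$u\in\re^3$, so that $-\tr(\hat u\hat v)=2\ps{u}{v}$ and
$M\hat vM^T=\widehat{M^\#v}$. For
$\xi=(u,v)\in\Lambda_+\oplus\Lambda_-$ we have
$\ad_\xi=\sqrt2\diag(\hat u,\hat v)$, and hence
\begin{align*}
  \ps{\R^\#\xi}{\xi}
  &=-\tr(\hat uA_+\hat uA_+)-2\tr(\hat uB\hat vB^T)
    -\tr(\hat vA_-\hat vA_-)\\
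  &=2\ps{u}{A_+^\#u}+4\ps{u}{B^\#v}+2\ps{v}{A_-^\#v},
\end{align*}
which is \eqref{eq:sharp}.

\end{document}
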